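\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\Qb{\overline{\mathbb{Q}}}
\def\SL{{\rm SL}}\def\PGL{{\rm PGL}}\def\SU{{\rm SU}}
\def\tr{{\rm tr}\,}\def\ad{{\rm ad}\,}\def\End{{\rm End}\,}\def\sym{{\rm sym}}\def\Gal{{\rm Gal}}
\def\g{\mathfrak{g}}\def\s{\mathfrak{s}}\def\cA{\mathcal{A}}\def\cP{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\begin{center}
{\LARGE\bf Lauricella functions and Dwork's conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
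We show that Dwork's conjecture on globally nilpotent second order equations cannot be repaired by admitting Lauricella's function $F_D$, in any number of variables. The counterexamples are middle convolutions of equations with octahedral monodromy and have the four true singularities $0,t,1,\infty$. For all rational $t$ outside a thin set, none of their nonzero solutions can be built from algebraic pull-backs of Lauricella functions with rational parameters and of solutions of rigid equations. The obstruction is a linear relation between CM cycles, which comes from the symmetric square.
\end{abstract}

\section{Introduction}

A linear differential equation over $\Qb(x)$ is called {\it geometric} if it is a product of factors of Picard--Fuchs equations. Such an equation is globally nilpotent \cite{Ka70}, and its solutions in $\Qb[[x]]$ are $G$-functions \cite{An89}. Dwork conjectured that a globally nilpotent equation of order two has an algebraic solution or else comes from a Gauss hypergeometric equation by an algebraic pull-back \cite[Conj.~7.4]{Dw}.

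Krammer \cite{Kr} disproved this with a Lam\'e equation attached to a Shimura curve, and further counterexamples were found in \cite{DR2} and \cite{BM}. Fres\'an, Lam and Qin \cite{FLQ} proved that the conjecture remains false if one admits all polynomials in algebraic pull-backs of the functions ${}_{p}F_{p-1}$. This settled Siegel's problem for $G$-functions (see also \cite{DrRi}).

Two possible repairs are recorded in the introduction of Reiter's paper \cite{Re}. Beukers expressed Krammer's example through Lauricella's function $F_D$, which suggests replacing ${}_2F_1(r(x))$ by $F_D(r_1(x),\dots,r_n(x))$. This class is large. It contains the periods of every family of hyperelliptic curves, and of every family of cyclic coverings of the line. Reiter obtained Krammer's example from a Gauss equation by a pull-back, a middle convolution and a symmetric square root, and he proposed to admit all such geometric operations.

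In this paper we show that the first repair fails. Let $A_1,\dots,A_4\in\SL_2(\CC)$, with $A_1A_2A_3A_4=1$, be the irreducible tuple with the Fricke parameters
\begin{equation}\label{fricke}
\begin{array}{ccccccc}
\tr A_1&\tr A_2&\tr A_3&\tr A_4&\tr A_1A_2&\tr A_2A_3&\tr A_1A_3\\ \hline
a&a&a&-a&1&\sqrt2&0
\end{array}
\end{equation}
where $a=2\cos(\pi/12)$. For $t\in\Qb\setminus\{0,1\}$ let $L_t$ be any second order Fuchsian equation over $\Qb(x)$ which has this monodromy along some standard system of loops around $0,t,1,\infty$. Apparent singularities are allowed. Our main result (Corollary~\ref{main}) is the following.

\begin{quote}\it
The equations $L_t$ are geometric. Let $k$ be a number field. For all $t\in k$ outside a thin set, no nonzero solution of $L_t$ can be obtained by algebraic operations, differentiation, integration and exponentiation from algebraic pull-backs of Lauricella functions $F_D$ with rational parameters and of solutions of rigid Fuchsian equations.
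\end{quote}

There is no bound on the number of variables, on the denominators of the parameters or on the degrees of the pull-backs. A thin set contains only $O(N)$ of the roughly $N^2$ rational numbers of height at most $N$ \cite[9.7]{Se}.

The proof in \cite{FLQ} compares trace fields and needs the list of hypergeometric monodromy groups. No such list is available for pull-backs of $F_D$. The arguments $r_i(x)$ trace out an arbitrary curve in a configuration space, and along this curve the monodromy may shrink and split off factors of rank two. So a different invariant is needed.

In Section~\ref{Laur} we reduce the problem to families of cyclic coverings. In Section~\ref{Ex} we construct the $L_t$ by middle convolution and show that they fit together to an abelian scheme over a projective surface. In Section~\ref{Sym} we derive the obstruction. If a rank two system $V$ with a unitary Galois conjugate occurs in a family of cyclic coverings, then there is a Galois invariant class in $H^1$, with coefficients in a twist of $\sym^4V$, which has nonzero residues at finitely many CM points. In Section~\ref{Spec} we show that most curves of a pencil on the surface carry no such class.

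Several ingredients have precedents. The Lie algebra reduction in Section~\ref{Laur} is of the kind used in \cite{FLQ}. The absence of holomorphic $2$-forms on a ruled quotient underlies work of Pirola \cite{Pi}, Lu and Zuo \cite{LZ}, and Chen, Lu and Zuo \cite{CLZ} on hyperelliptic and superelliptic curves. Contracting the fourth power of a tautological class in two ways is close to the relations of Kawazumi and Morita \cite{KM}. Sreekantan \cite{Sr}, building on Collino \cite{Co}, derived relations between CM cycles from curves of genus two.

We do not decide Reiter's modification of the conjecture. The $L_t$ satisfy it, so one middle convolution of an algebraic function already leads beyond $F_D$. We also make no claim about other hypergeometric systems in several variables, and we do not determine the thin set.

\section{Lauricella systems and cyclic coverings}\label{Laur}

The series
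\[
F_D(a,b,c;z_1,\dots,z_n)=\sum_{m}\frac{(a)_{|m|}(b_1)_{m_1}\cdots(b_n)_{m_n}}{(c)_{|m|}\,m_1!\cdots m_n!}\,z^m
\]
satisfies the Lauricella system. This is a regular singular connection of rank $n+1$ on the set where the $z_i$ are different from $0$, $1$ and from each other (cf.\ \cite{DM}, \cite{IKSW}). For $n=1$ it is the Gauss equation.

\begin{defn}
A function, meromorphic on a disc, is {\it of Lauricella type} if it lies in a Liouvillian extension of a differential field generated over $\CC(x)$ by finitely many functions of the following kinds:
\begin{enumerate}
\item $F(r_1(x),\dots,r_n(x))$, where $F$ solves a Lauricella system with rational parameters and the $r_i$ are distinct algebraic functions different from $0$ and $1$;
\item $F(r(x))$, where $r$ is algebraic and $F$ solves a Fuchsian equation on $\PP^1$ whose monodromy has only rigid composition factors.
\end{enumerate}
Liouvillian extensions are generated by successively adjoining algebraic elements, integrals and exponentials of integrals.
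\end{defn}

Equal or vanishing arguments in $F_D$ merely lower $n$. The functions ${}_pF_{p-1}$ fall under (ii).

Finite covers of curves may be ramified, and we do not indicate pull-backs of local systems. For a semisimple local system $F$ let $\g(F)\subset\End F$ be the Lie algebra of the Zariski closure of the monodromy group. For $V$ of rank two let $\ad V$ be the local system of traceless endomorphisms.

\begin{defn}
Let $V$ be a local system of rank two on an open subset of a curve $C$, with $\g(V)\supset\ad V$. Let $F$ be a semisimple local system on an open subset of a finite cover $C'$ of $C$. We say that $V$ is {\it involved in} $F$ if, after a further finite cover, $\g(F)$ has an ideal isomorphic to $\ad V$ as a local system of Lie algebras.

A {\it family of cyclic coverings} is a smooth projective family $f$ of connected curves with an action of a finite cyclic group whose quotient is the constant family $\PP^1$. We say that $V$ is involved in this family if it is involved in $R^1f_*\CC$.
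\end{defn}

\begin{lemma}\label{euler}
A composition factor of a Lauricella system with rational parameters has finite monodromy or is a summand of $R^1f_*\CC$ for a family $f$ of cyclic coverings.
\end{lemma}

\begin{proof}
Put $\Phi=u^{a-1}(1-u)^{c-a-1}\prod(1-z_iu)^{-b_i}$. Let $H_0,H_1$ be the homology groups of the punctured $u$-line with coefficients in the rank one system defined by $\Phi$. For generic complex parameters the Euler integrals $\int\Phi\,du$ identify the solutions with $H_1$. The character of the monodromy and the virtual character $H_1-H_0$ are continuous in the parameters, so they always agree. Hence every composition factor occurs in $H_1$.

For rational parameters $H_1$ is a summand of the homology of the punctured Riemann surface of $\Phi$. This is an extension of the homology of the compact surface by the span of the loops around the punctures. The latter has finite monodromy, and the former is $R^1f_*\CC$, which is semisimple.
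\end{proof}

\begin{prop}\label{reduction}
Let $L$ be a second order Fuchsian equation whose local system $V$ has finite local monodromy and satisfies $\g(V)=\ad V$. If $L$ has a nonzero solution of Lauricella type, then $V$ is involved in a family of cyclic coverings.
\end{prop}

\begin{proof}
Pass to a finite cover of $\PP^1$ on which all the algebraic arguments are rational. Let $M$ be the direct sum of the pulled back systems. All singularities are regular, so the differential Galois groups are the Zariski closures of the monodromy groups.

The Galois group of $L$ over the Picard--Vessiot field of $M$ is normal in the Galois group of $L$. It cannot contain $\SL_2$, because $L$ has a Liouvillian solution over this field. So it consists of scalars, and $\PGL(V)$ is a quotient of the Galois group of $M$. The unipotent radical dies in this quotient. Hence the reductive algebra $\g(M^{ss})$ has an ideal isomorphic to $\ad V$. This ideal acts nontrivially on some composition factor, and $V$ is involved in that factor. If the factor comes from (i), we conclude by Lemma~\ref{euler}.

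Otherwise $V$ is involved in a pull-back of an irreducible rigid system $F$. Let $\s$ be the ideal of $\g(F)$ in question. Its stabilizer in the fundamental group defines a finite cover $T\to\PP^1$, and $\s$ is a local system on an open subset of $T$. Its direct image is the sum of the conjugate ideals, so it is a summand of $\End F$. By Katz's criterion \cite[Thm.~1.1.2]{Ka96} we have $H^1(\PP^1,j_*\End F)=0$. Therefore
\[
0=\dim H^1(T,j_*\s)=6g(T)-6+2\nu,
\]
where $\nu$ is the number of points with nontrivial local monodromy. The monodromy is not abelian, so $g(T)=0$ and $\nu=3$. The local monodromy of $\s$ is finite, because that of $V$ is. Thus $\s$ is the adjoint of a Gauss equation with rational parameters, and Lemma~\ref{euler} applies again.
\end{proof}

\section{The example}\label{Ex}

\begin{defn}
Let $E$ be a CM field. Let $\cA$ be a polarized abelian scheme of relative dimension $[E:\QQ]$ over a smooth connected variety, with an action of $E$ up to isogeny. Its first cohomology with complex coefficients is a sum of Galois conjugate local systems $V^\sigma$ of rank two, indexed by the embeddings $\sigma:E\to\CC$. We call $\cA$ a {\it compact rank two family} if some $V^\sigma$ is unitary.
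\end{defn}

\begin{lemma}\label{dich}
Either $\cA$ is isotrivial, or $\g(V^\sigma)=\ad V^\sigma$ for all $\sigma$. In the second case some $V^\sigma$ is not unitary, and the Lie algebra of the algebraic monodromy group of $\cA$ is simple over $\QQ$.
\end{lemma}

\begin{proof}
This Lie algebra $\g$ is semisimple \cite[4.2.9]{De71}. So its image in $\End V^\sigma$ is $0$ for all $\sigma$ or $\ad V^\sigma$ for all $\sigma$. In the first case the monodromy is finite and $\cA$ is isotrivial. In the second case the monodromy is infinite and preserves a lattice, so it is unbounded. Exactly one simple ideal of $\g_\CC$ acts nontrivially on a given $V^\sigma$, and every simple ideal arises in this way. Hence the simple ideals are Galois conjugate.
\end{proof}

Put $\zeta=e^{2\pi i/12}$, $\epsilon=e^{2\pi i/8}$ and $E=\QQ(\zeta,\epsilon)$. Consider the reflections
\[
\rho_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
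\rho_2=-\frac1{\sqrt2}\begin{pmatrix}1&\epsilon\\ \epsilon^{-1}&-1\end{pmatrix},\quad
\rho_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The products $\rho_1\rho_2$, $\rho_2\rho_3$, $\rho_1\rho_3$ have traces $-1,-\sqrt2,0$ and projective orders $3,4,2$. So the $\rho_j$ generate a finite group with octahedral projective image. The product $\rho_1\rho_2\rho_3$ has trace $i$ and eigenvalues $\zeta,\zeta^5$. Let $\lambda=\zeta^{-5}=-\zeta$.

\begin{lemma}\label{tuple}
The middle convolution $(B_1,B_2,B_3)=MC_\lambda(\rho_1,\rho_2,\rho_3)$ has rank two. The matrices $A_j=e^{-\pi i/12}B_j$ and $A_4=(A_1A_2A_3)^{-1}$ have the Fricke parameters \eqref{fricke}. The group $\langle A_1,A_2\rangle$ is Zariski dense in $\SL_2$, and one of its Galois conjugates is unitary.
\end{lemma}

\begin{proof}
We use the formulas of \cite{DR1}. The rank is $3+{\rm rk}(\lambda\rho_1\rho_2\rho_3-1)-2=2$. Each $B_j$ has the eigenvalues $1,\zeta$, and $B_1B_2B_3$ has the eigenvalues $\lambda,\lambda\zeta$. The definition of the convolution gives
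\[
\tr (B_j-1)(B_l-1)=\lambda\,\tr(\rho_j-1)(\rho_l-1)\qquad(j\neq l),
\]
that is, $\tr B_jB_l=\lambda\,\tr\rho_j\rho_l$. This yields \eqref{fricke}.

The commutator of $A_1$ and $A_2$ has trace $a^2-1=1+\sqrt3\ne2$, so they generate an irreducible group. Both have projective order $12$, so this group is neither dihedral nor finite primitive. Hence it is Zariski dense. The substitution $e^{\pi i/12}\mapsto e^{5\pi i/12}$ keeps the traces of $A_1$, $A_2$, $A_1A_2$ in $(-2,2)$ and turns the trace of the commutator into $1-\sqrt3<2$. Such a pair is conjugate into $\SU_2$.
\end{proof}

\begin{prop}\label{surface}
There are a smooth projective surface $Y$, a compact rank two family $\cA$ on $Y$, a morphism $Y\to S$ with connected fibres onto a curve and a nonconstant function $t$ on $S$, all over $\Qb$, with the following properties.
\begin{enumerate}
\item For all but finitely many $t_0$ and each equation $L_{t_0}$ there is an $s$ with $t(s)=t_0$ such that $Y_s$ is a finite cover of the $x$-line, on which $L_{t_0}$ has the same projective monodromy as some $V^\sigma$.
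\item The moduli map of $\cA$ is generically finite.
\end{enumerate}
Moreover, every $L_t$ is geometric.
\end{prop}

\begin{proof}
For small $t>0$ take standard loops $\gamma_1,\gamma_2,\gamma_3$ around $0,t,1$, with $\gamma_1,\gamma_2$ in the disc of radius $2t$. Let $\gamma_j$ act by $\rho_j$. This tuple has a finite braid orbit. So there is a finite \'etale cover $t:S^\circ\to\PP^1\setminus\{0,1,\infty\}$ over which it extends to a family $F_s$ of local systems on the punctured $u$-line, with finite total monodromy. The points over a given $t$ account for all systems of loops.

Let $K_x$ be the Kummer system with monodromy $\lambda$ at $u=x$. On $Y^\circ=\{(s,x):x\neq0,t(s),1,\infty\}$ the spaces
\[
H^1(\PP^1,j_*(F_s\otimes K_x))
\]
form a local system of rank two over $E$, which for fixed $s$ is $MC_\lambda(F_s)$ (cf.\ \cite{Ka96}, \cite{DR1}). The system $F\otimes K$ has a finite monodromy group $\Gamma$. If $\widetilde C_{s,x}$ is the associated $\Gamma$-cover of the $u$-line, the displayed space is $(H^1(\widetilde C_{s,x},\QQ)\otimes_\QQ E^2)^\Gamma$. It is therefore the first cohomology of an abelian scheme $\cA$ over $\Qb$ with an action of $E$. In particular $L_t$ is geometric. By Lemma~\ref{tuple} and Schur's lemma, the invariant hermitian form on some $V^\sigma$ is definite.

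Replace $Y^\circ$ by a finite \'etale cover on which $\cA$ has a level $3$ structure. The monodromy around a puncture of any curve in $Y^\circ$ is then unipotent. It is trivial on the unitary $V^\sigma$, hence on all of them. So $\cA$ has good reduction at all such punctures. Consequently the moduli map extends to a morphism $m$ from a suitable smooth projective model $Y$ to the fine moduli space, and $\cA$ extends to $Y$. We may assume that $t$ and $w=x/t$ are morphisms on $Y$. The Stein factorization of $t$ gives $S$, and (i) holds.

The region $0<|t|<\frac12$, $|w|<2$, $w\ne0,1$ has fundamental group $\ZZ\times\langle\gamma_1,\gamma_2\rangle$. On the branch of $S^\circ$ from which we started, the factor $\ZZ$ contributes only scalars, by Schur's lemma. Hence $Y$ contains a curve $Z$ over $t=0$, dominating the $w$-line, whose projective monodromy group has finite index in that of $\langle A_1,A_2\rangle$. In particular $m(Z)$ is a curve.

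Suppose that $m(Y)$ is a curve. Then the monodromy group of $Z$ has finite index in that of $Y$, so both have the same invariant trace field \cite[Thm.~3.3.4]{MR}. By \cite[Lemma 3.5.7]{MR} this field is $\QQ(a^2)=\QQ(\sqrt3)$ for $Z$. For $Y$ it contains $\tr A_2\,\tr A_3\,\tr A_2A_3=a^2\sqrt2$. This contradiction proves (ii).
\end{proof}

\begin{rem}
By Klein's theorem an equation with monodromy $(\rho_j)$ is, up to a radical factor, a rational pull-back of a Gauss equation. So $L_t$ arises from a Gauss equation by the operations of \cite{Re}. The dependence on $t$ is governed by an Okamoto transform of one of the octahedral solutions of the sixth Painlev\'e equation in \cite{Bo}.
\end{rem}

\section{The symmetric square}\label{Sym}

In this section $\cA$ is a non-isotrivial compact rank two family on a smooth projective curve $C$. The curve, the family and the action of $E$ are defined over a number field $k$. Let $V$ be one of the $V^\sigma$ which is not unitary. It has Hodge numbers $(1,1)$. Let $h_p\in\ad V_p$ act by $\frac12$ on $V_p^{1,0}$ and by $-\frac12$ on $V_p^{0,1}$. We have
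\[
\sym^2(\ad V)=\CC\oplus V_4,\qquad V_4\cong\sym^4V\otimes(\det V)^{-2},
\]
and we write $(\cdot)_4$ for the projection to $V_4$. Note that $(h_p^2)_4\neq0$. We fix an isomorphism $\Qb_\ell\cong\CC$ and regard these local systems also as $\ell$-adic sheaves on $C$ over $k$. A point $p$ is a {\it CM point} if $\cA_p$ has complex multiplication.

\begin{thm}\label{relation}
Suppose that $V$ is involved in a family of cyclic coverings. Then there are a nonempty finite set $\Sigma\subset C(\Qb)$ of CM points and a class
\[
\xi\in H^1(C_{\Qb}\setminus\Sigma,V_4(1))
\]
which is fixed by an open subgroup of $\Gal(\Qb/k)$ and has a nonzero residue at each point of $\Sigma$.
\end{thm}

The proof occupies this section. Let $f$ be the family, $G$ its cyclic group and $C'\to C$ the finite cover over an open subset of which it is defined. Put $J=R^1f_*\CC$. It carries the flat hermitian form $\langle v,w\rangle=i\int v\wedge\bar w$, which is positive on $J^{1,0}$ and negative on $J^{0,1}$. After enlarging $C'$ we may assume that the algebraic monodromy group of $J$ is connected, that the local monodromy is unipotent, and that $\g(J)$ has an ideal $\s$ identified with $\ad V$.

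Different simple ideals of $\g(J)$ are not isomorphic as local systems, while $\ad V$ is isomorphic to its complex conjugate. Hence $\s$ is stable under complex conjugation. The same holds for its Galois conjugates. Since $\s$ commutes with $G$, we can choose a character $\chi$ of $G$ with
\[
W:=\s\cdot J_\chi\neq0 .
\]

\begin{lemma}\label{W}
There is a unitary local system $U$ with $W=V\otimes U$, compatibly with the hermitian forms, and $W^{1,0}=V^{1,0}\otimes U$. The system $W$ extends to $C'$.
\end{lemma}

\begin{proof}
Let $\mu_p$ act by $\frac12$ on $J_p^{1,0}$ and by $-\frac12$ on $J_p^{0,1}$. It normalizes the semisimple algebra $\g(J)$ \cite[Thm.~1]{An92}, hence also $\s$. So $\s$ is a variation of Hodge structure. An irreducible local system underlies at most one polarizable complex variation up to a shift \cite[Prop.~1.13]{De87}, so this is the given variation on $\ad V$. Thus $\mu_p=h_p+\mu'$, where $\mu'$ commutes with $\s$.

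Suppose that an eigenspace of $\mu'$ in $W_p$, with eigenvalue $\nu$, contains the $\s$-module $\sym^dV_p$. Then $d\geq1$, and $\nu+\frac d2,\dots,\nu-\frac d2$ are eigenvalues of $\mu_p$. Hence $d=1$ and $\nu=0$. With $U={\rm Hom}_\s(V,W)$ we get $W=V\otimes U$ and $W^{1,0}=V^{1,0}\otimes U$.

Taking adjoints for $\langle\,,\rangle$ preserves $\s$. It induces a flat anti-involution of $\End V$, which must be the one given by the polarization of $V$, since $\End V$ has no nontrivial flat algebra automorphism. So the form on $W$ is the product of the form on $V$ and a flat form on $U$. The latter is positive, because $\langle\,,\rangle$ is positive on $W^{1,0}$. Finally $V$ extends to $C'$, and the local monodromy of $U$ is unipotent and unitary, hence trivial.
\end{proof}

Let $H\subset J$ be the sum of the Galois conjugates of $W$. It is a $G$-stable rational subvariation with trivial local monodromy. So it is the cohomology of a quotient $\cP$ of the relative Jacobian which extends to an abelian scheme over $C'$. Let $f:X\to C'$ be a smooth projective $G$-equivariant model of the family. The map $P\mapsto |G|\,P-\sum_{g\in G}gP$ extends, by Weil's extension theorem, to an equivariant morphism $\varphi:X\to\cP$.

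Over a disc in $C'$, the manifold $\cP$ is the product of the disc and a fixed real torus, and the horizontal slices are holomorphic. A flat section $v$ of $H$ defines an invariant $1$-form on this torus. Let $\alpha(v)$ be $|G|^{-1}$ times its pull-back under $\varphi$. These forms have the following properties:
\begin{enumerate}
\item $d\alpha(v)=0$, $\alpha(\bar v)=\overline{\alpha(v)}$ and $g^*\alpha(v)=\alpha(g^*v)$.
\item If $v\in H_p^{1,0}$, then $\alpha(v)$ is of type $(1,0)$ on $X$ at every point over $p$.
\item On a smooth fibre, $\alpha(v)$ is the harmonic representative of $v$.
\end{enumerate}
We extend $\alpha$ linearly over the functions on $C'$. Define a closed $G$-invariant $2$-form $\Omega$ on $X$ with values in $\End W$ by
\[
\langle\Omega v,w\rangle=i\,\alpha(v)\wedge\overline{\alpha(w)}\qquad(v,w\in W).
\]
Write $\Omega=1\otimes\Omega_0+\Omega_1$, where $\Omega_0$ has values in $\End U$ and $\Omega_1$ has values in
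\[
N:=\ad V\otimes\End U .
\]
On $\End U$ we use the symmetric form $q(m,m')=\tr m\,\tr m'+\tr mm'$. It is positive definite on hermitian endomorphisms. Contracting the $\End U$ factors with $q$ gives a $4$-form $q(\Omega_1,\Omega_1)$ with values in $\sym^2(\ad V)$.

\begin{lemma}\label{cross}
We have
\[
q(\Omega_1,\Omega_1)_4=0,\qquad 3\,q(\Omega_0,\Omega_0)=-{\rm tr}_{\sym^2V}\,q(\Omega_1,\Omega_1).
\]
\end{lemma}

\begin{proof}
The product of four $1$-forms is alternating. Hence the $4$-form $\Omega\otimes\Omega$, with values in $\End(W\otimes W)$, kills $\sym^2W$. In particular it kills $\sym^2V\otimes\sym^2U$. Taking the trace over $\sym^2U$, we see that $q(\Omega,\Omega)$ acts as zero on $\sym^2V$.

Now $\End(\sym^2V)=\CC\oplus\ad V\oplus V_4$. The term $q(\Omega_0,\Omega_0)$ acts through the first summand and the mixed terms act through the second. The space $\sym^2(\ad V)$ maps to the first and third summands. This map is injective on $V_4$, because $e\otimes e$ acts nontrivially on $\sym^2V$ for a nilpotent $e\neq0$. The third and first components give the two identities.
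\end{proof}

Next we use that $X/G$ is ruled. Choose a smooth projective surface $\pi:R\to C'$ with birational morphisms over $C'$ to $X/G$ and to $C'\times\PP^1$. The second morphism is a sequence of blow-ups. Let $D_j$ be the total transforms of the exceptional curves and $p_j=\pi(D_j)$. Then $D_j\cdot D_l=-\delta_{jl}$.

A $G$-invariant cohomology class on $X$ comes from $X/G$, and we pull it back to $R$. The self-dual system $N$ has no $\s$-invariants, so $H^0(C',N)=H^2(C',N)=0$. By the blow-up formula, the class of $\Omega_1$ on $R$ is
\begin{equation}\label{vertical}
[\Omega_1]=\sum_j[D_j]\,n_j,\qquad n_j\in N_{p_j}.
\end{equation}

\begin{lemma}\label{herm}
We have $n_j=h_{p_j}\otimes m_j$ with $m_j$ hermitian.
\end{lemma}

\begin{proof}
The element $n_j=-\int_{D_j}[\Omega_1]$ is a rational combination of integrals of $\Omega_1$ over components $Z$ of $f^{-1}(p_j)$. The operator $\int_Z\Omega$ is self-adjoint. It preserves the Hodge decomposition of $W_{p_j}$, by (ii) and because forms of type $(2,0)$ and $(0,2)$ vanish on $Z$. So it acts on $V^{1,0}\otimes U$ and on $V^{0,1}\otimes U$ through hermitian operators $m_+$ and $m_-$ on $U$. Its component in $N$ is $h_{p_j}\otimes(m_+-m_-)$.
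\end{proof}

\begin{lemma}\label{nonzero}
Not all $m_j$ vanish.
\end{lemma}

\begin{proof}
Suppose that they do. Intersection numbers of invariant classes can be computed on $R$. So \eqref{vertical} and Lemma~\ref{cross} give $\int_Xq(\Omega_0,\Omega_0)=0$.

At each point of $X$ the integrand is a positive multiple of the average of $\langle\Omega_0e,e\rangle^2$ over the unit vectors $e\in U$. Choose $v\in V^{1,0}$ and $v'\in V^{0,1}$ of norms $1$ and $-1$. Put $\eta=\alpha(v\otimes e)$ and $\eta'=\overline{\alpha(v'\otimes e)}$. Both are of type $(1,0)$, and
\[
\langle\Omega_0e,e\rangle=\tfrac i2\left(\eta\wedge\bar\eta+\eta'\wedge\bar\eta'\right).
\]
The square of this form is nonnegative, and it vanishes only if $\eta\wedge\eta'=0$. Hence $\eta\wedge\eta'=0$ at every point and for every $e$.

Since $V$ is irreducible, $V^{1,0}$ is not flat. Take a disc in $C'$, with coordinate $z$, over which $f$ is smooth and the period map of $V$ is immersive. Let $e\ne0$ be a flat section of $U$. Let $w$ and $w'$ be holomorphic generators of the line bundles $V^{1,0}\otimes e$ and $\overline{V^{0,1}\otimes e}$ in $H^{1,0}$. Differentiating $\alpha(w)\wedge\alpha(w')=0$ gives
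\[
dz\wedge\bigl(\alpha(\nabla_zw)\wedge\alpha(w')+\alpha(w)\wedge\alpha(\nabla_zw')\bigr)=0 .
\]
Let $\theta w\ne0$ and $\theta w'$ be the $(0,1)$-components of $\nabla_zw$ and $\nabla_zw'$. On a fibre $X_p$ we obtain the identity of harmonic forms
\[
\theta w\wedge w'+w\wedge\theta w'=0 .
\]
Thus the meromorphic function $w'/w$ equals the antimeromorphic function $\theta w'/\theta w$, and so it is constant. This means that
\[
\overline{V_p^{0,1}\otimes e}=V_p^{1,0}\otimes e\qquad\mbox{for all }e\in U_p .
\]
The left side lies in $J_{\bar\chi}$ and the right side in $J_\chi$, so $\chi=\bar\chi$. We also get an antilinear bijection of $U_p$ which preserves every line, so $U$ has rank one.

Now $J_\chi$ is defined over $\QQ$ and $W$ has rank two. Choose $\tau\in{\rm Aut}(\CC)$ such that the conjugate $V^\tau$ is unitary. Then $W^\tau=\s^\tau\cdot J_\chi$ is stable under complex conjugation. So its projective monodromy group is a bounded, Zariski dense subgroup of $\PGL_2(\RR)$. There is no such group.
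\end{proof}

\begin{proof}[Proof of Theorem~\ref{relation}]
We repeat the construction in the continuous \'etale cohomology \cite{Ja} of schemes over a finitely generated field $K\supset k$. Take $K$ so large that all the above varieties, morphisms and centres of blow-ups are defined over it. The arithmetic monodromy permutes the finitely many simple ideals of $\g(J)$, so we may assume that it preserves $\s$. The isomorphism $\s\cong\ad V$ of local systems of Lie algebras is unique, so it is defined over $K$. The complement of $W$ in $J$ is the sum of the $\s$-invariants in $J_\chi$ and of the other eigenspaces. Thus $W$, $U$, $N$ and all the projections used above are defined over $K$.

Let $\kappa\in H^1(X_K,H^\vee)$ be the Kummer class of $\varphi\in\cP(X)$. Its geometric image is the class of $|G|\alpha$. The polarization identifies $H^\vee\otimes H^\vee$ with $(\End H)(1)$. Projecting $\kappa\cup\kappa$ gives a $G$-invariant class in $H^2(X_K,N(1))$, and hence a class
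\[
\omega\in H^2(R_K,N(1)).
\]
After scaling, its geometric image is $[\Omega_1]$. The proof of Lemma~\ref{cross} used only that the product of four classes of degree one is alternating. So $q(\omega,\omega)_4=0$ in $H^4(R_K,V_4(2))$.

Since $H^0(C'_K,N)=0$, the projective bundle and blow-up formulas give
\[
\omega=\pi^*c+\sum_j[D_j]\,n_j,\qquad c\in H^2(C'_K,N(1)),
\]
where the $n_j$ are those of \eqref{vertical} and are fixed by $\Gal(\overline K/K)$. Apply $\pi_*$ to $q(\omega,\omega)_4=0$. The terms containing $c$ drop out, because $\pi_*1=0$ and $\pi_*[D_j]=0$. Let $i_{p*}$ denote the Gysin map of a point $p$. By Lemma~\ref{herm} we are left with
\[
\sum_j q(m_j,m_j)\;i_{p_j*}(h_{p_j}^2)_4=0\qquad\mbox{in }H^2(C'_K,V_4(1)).
\]
Push this relation forward to $C$. Let $\Sigma$ be the set of images of the $p_j$ with $m_j\ne0$. It is nonempty by Lemma~\ref{nonzero}. The numbers $q(m_j,m_j)$ are nonnegative, so no cancellation occurs, and we get
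\begin{equation}\label{rel}
\sum_{p\in\Sigma}c_p\;i_{p*}(h_p^2)_4=0\qquad\mbox{in }H^2(C_K,V_4(1)),\qquad c_p>0 .
\end{equation}

For $p\in\Sigma$ the line $\CC h_p$ is Galois stable, since some $n_j=h_p\otimes m_j\ne0$ is invariant. The Killing form shows that $h_p$ is fixed up to sign. By Faltings' theorem \cite{FW}, the commutant of $E$ in ${\rm End}^0(\cA_p)$ is larger than $E$. It is semisimple, so it contains a commutative semisimple algebra of degree two over $E$. Hence $p$ is a CM point. It is algebraic, because $\cA$ is not isotrivial.

By the Gysin sequence, \eqref{rel} yields a class in $H^1(C_K\setminus\Sigma,V_4(1))$ with residues $c_p(h_p^2)_4$. Its geometric image $\xi$ is fixed by $\Gal(\overline K/K)$, and this group has open image in $\Gal(\Qb/k)$.
\end{proof}

\section{Specialization}\label{Spec}

We now show that the class of Theorem~\ref{relation} rarely exists.

\begin{thm}\label{general}
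Let $\cA$ be a compact rank two family on a smooth projective surface $Y$, with generically finite moduli map $m$. Let $Y\to S$ be a morphism with connected fibres onto a curve and $t$ a nonconstant function on $S$. Assume that all this is defined over $\Qb$, and let $k$ be a number field. Then there is a thin set $\Theta\subset k$ such that, whenever $t(s)\in k\setminus\Theta$, no $V^\sigma|_{Y_s}$ is involved in a family of cyclic coverings.
\end{thm}

A thin subset of a finite extension of $k$ meets $k$ in a thin set. So we may assume that everything is defined over $k$. Let $\Delta\subset Y$ be the union of the finitely many curves contracted by $m$. Choose an affine open set $S_0\subset S$ over which $Y$ is smooth and $\Delta$ is \'etale, and which is finite \'etale over an open subset of the $t$-line.

For $s\in S_0$ the family $\cA|_{Y_s}$ is not isotrivial. Its monodromy group is normal in that of $\cA$. By Lemma~\ref{dich} both have the same connected algebraic monodromy group. Fix a non-unitary $V=V^\sigma$. Its restriction to $Y_s$ is irreducible and carries an indefinite form, so it is still not unitary.

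\begin{lemma}\label{CM}
For each $d$ there are only finitely many $s\in S_0$ of degree at most $d$ over $k$ such that $Y_s\setminus\Delta$ contains a CM point.
\end{lemma}

\begin{proof}
A special subvariety of the Siegel moduli space which contains $m(Y_s)$ contains the image of the whole orbit of the connected real algebraic monodromy group of $Y_s$. This image contains $m(Y)$, since $Y$ has the same group (cf.\ \cite[\S3]{Mo}). So the curve $m(Y_s)$ is not special. By the Andr\'e--Oort theorem for Siegel moduli spaces \cite{Ts} it has finitely many CM points.

The theorem also holds for all powers of the moduli space. By Scanlon's uniformity theorem \cite{Sc}, the number of these CM points is therefore bounded independently of $s$. They are permuted by the Galois group of $k(s)$, so their degrees are bounded in terms of $d$. There are only finitely many CM points of bounded degree (\cite{Ts}, \cite[Thm.~2.5]{OS}), and each has finitely many preimages in $Y\setminus\Delta$.
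\end{proof}

\begin{lemma}\label{residue}
Let $s\in S_0$ and let $\xi\in H^1(Y_s\setminus\Delta,V_4)$ be fixed by a subgroup of finite index of $\pi_1(S_0(\CC),s)$. Then all residues of $\xi$ vanish.
\end{lemma}

\begin{proof}
Let $S_1\to S_0$ be the corresponding finite \'etale cover. Since $S_1$ is an affine curve, the Leray spectral sequence shows that $\xi$ extends to a class on $(Y\setminus\Delta)\times_SS_1$. Write this surface as $Y_1\setminus\bigcup Z_j$. Here $Y_1$ is smooth and projective and maps to $Y$, and the $Z_j$ are smooth curves with normal crossings. The extended class has residues $r_j\in H^0(Z_j,V_4)$. The Gysin sequence gives
\begin{equation}\label{gysin}
\sum_j[Z_j]\,r_j=0\qquad\mbox{in }H^2(Y_1,V_4).
\end{equation}

Keep only the indices with $r_j\ne0$. For these the monodromy of $V$ on $Z_j$ is not Zariski dense in $\PGL_2$. By Lemma~\ref{dich}, $Z_j$ is contracted by the moduli map. Hence the Hodge metric on $V_4$ is flat along $Z_j$, and $\|r_j\|$ is constant. Restrict \eqref{gysin} to $Z_l$ and pair with $r_l$ in the Hodge metric:
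\[
(Z_l\cdot Z_l)\|r_l\|^2+\sum_{j\neq l}\ \sum_{y\in Z_j\cap Z_l}\bigl(r_j(y),r_l(y)\bigr)=0 .
\]
Summing over $l$ and using the Cauchy--Schwarz inequality, we get
\[
\sum_{j,l}(Z_j\cdot Z_l)\,\|r_j\|\,\|r_l\|\geq0 .
\]
But curves contracted by a generically finite morphism have a negative definite intersection matrix. So all $r_j$ vanish. The residues of $\xi$ are among their values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The spaces $H^1(Y_s\setminus\Delta,V_4(1))$ form a lisse $\ell$-adic sheaf on $S_0$ over $k$. Apply Hilbert's irreducibility theorem for $\ell$-adic Lie groups \cite[10.6]{Se} to its direct image under $t$. We obtain a thin set $\Theta\subset k$ with the following property. If $t(s)\in k\setminus\Theta$, then $s\in S_0$, and the image of $\Gal(\Qb/k(s))$ on the stalk at $s$ is open in the image of the arithmetic fundamental group of $S_0$. By Lemma~\ref{CM} we may add finitely many elements to $\Theta$ and assume that $Y_s\setminus\Delta$ has no CM point.

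Take such an $s$, and suppose that some $V^\sigma|_{Y_s}$ is involved in a family of cyclic coverings. The cohomology of that family is defined over $\QQ$, so $V|_{Y_s}$ is involved in it as well. Let $\Sigma$ and $\xi$ be given by Theorem~\ref{relation}. Then $\Sigma\subset\Delta$, so $\xi$ restricts to a class on $Y_s\setminus\Delta$ with a nonzero residue. This class is fixed by an open subgroup of the Galois group. By the choice of $s$ it is fixed by a subgroup of finite index of $\pi_1(S_0(\CC),s)$. This contradicts Lemma~\ref{residue}.
\end{proof}

\begin{cor}\label{main}
Let $k$ be a number field. For all $t\in k$ outside a thin set, the geometric second order equation $L_t$ has no nonzero solution of Lauricella type. In particular there are $G$-functions of order two which are not of Lauricella type.
\end{cor}

\begin{proof}
By Lemma~\ref{tuple} the equation $L_t$ satisfies the hypotheses of Proposition~\ref{reduction}. So a nonzero solution of Lauricella type would make its local system involved in a family of cyclic coverings. For $t$ outside a thin set this is excluded by Proposition~\ref{surface} and Theorem~\ref{general}. Finally, the solutions of $L_t$ at an algebraic ordinary point with algebraic initial values are $G$-functions \cite{An89}.
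\end{proof}

\begin{rem}
Theorem~\ref{general} fails if the moduli map has one-dimensional image, as pull-backs of Gauss equations with a unitary Galois conjugate show. For these equations Theorem~\ref{relation} produces an actual relation \eqref{rel}. The hypothesis that some $V^\sigma$ is unitary enters Theorem~\ref{relation} only at the end of Lemma~\ref{nonzero}. There it excludes real factors of rank two in hyperelliptic families, which do occur for curves of genus two with real multiplication.
\end{rem}

\end{document}
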